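\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhu}{\rightharpoonup}

\title{Constructive Canonicity of Inductive Inequalities\\ via Admissible Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Conradie and Palmigiano's theorem that inductive inequalities are preserved by the constructive canonical extensions of normal and regular lattice expansions. Their proof computes a minimal valuation by means of adjoints, and then shows that it can be approximated from within the original algebra. We compute no valuation. Instead, we observe that the constraints arising from an inductive inequality have a meet-closed set of solutions in the original algebra. One induction shows that, given any solution in the canonical extension, this set is nonempty and its meet lies below that solution. The argument needs no adjoints, no expanded language and no reduction algorithm, and it treats normal and regular connectives alike.
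\end{abstract}

\section{Introduction}

An inequality is \emph{canonical} if its validity passes from every algebra $\bba$ to the canonical extension $\bba^\delta$. Canonicity is the usual route to relational completeness for modal and substructural logics, and for Sahlqvist axioms it has several proofs. Sambin and Vaccaro \cite{SV89} combine minimal valuations with Esakia's lemma \cite{Es74} and compactness. J\'onsson \cite{Jo94} argues from the order-theoretic properties of term functions. Ghilardi and Meloni \cite{GM97} work with filters and ideals, and thereby avoid the axiom of choice; Suzuki \cite{Su11} carries their method over to lattice expansions.

The larger class of \emph{inductive} formulas is due to Goranko and Vakarelov \cite{GV06}, who proved its canonicity along the lines of Sambin and Vaccaro. Later proofs go through the algorithms SQEMA \cite{CGV06} and ALBA \cite{CP12,CP19}, and the J\'onsson-style proof of Palmigiano, Sourabh and Zhao \cite{PSZ17} also relies on ALBA. The result which concerns us is the main theorem of Conradie and Palmigiano \cite{CP20}: \emph{in every signature of normal and regular lattice expansions, inductive inequalities are constructively canonical}. Here the lattices need not be distributive, and no choice principle is available.

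The difficulty specific to inductive inequalities is visible in a constraint such as $k\leq p\rhu q$, where $\rhu$ is an implication and $k$ is a closed element of $\bba^\delta$. One has a solution in $\bba^\delta$ and needs an \emph{admissible} one, that is, a solution in $\bba$. The least possible value of $q$ depends on $p$, so the two variables cannot be approximated independently. In \cite{CP20} this dependence is expressed by terms containing adjoints of the connectives. One must then prove that these terms take closed or open values and satisfy an intersection lemma, and derive topological versions of Ackermann's lemma. Regular connectives need not have adjoints, so they are first normalized, which creates side conditions to be carried through the whole argument.

In the present paper we leave the constraints unsolved and consider the set $D$ of \emph{all their admissible solutions}. When each variable is ordered suitably, $D$ is closed under binary meets. Hence $D$ can itself serve as the directed family in Esakia's lemma, and its members respect the dependencies between the variables by definition. Adding one variable at a time, we show that $D$ is nonempty and that $\bigwedge D$ lies below the given solution in $\bba^\delta$. This induction (Proposition \ref{prop:solutions}) takes the place of all the steps just listed, and it applies Esakia's lemma only to terms of the original language.

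The other ingredients are known. The approximation of the Skeleton by closed and open elements is that of \cite{CP20}, and goes back to \cite{GM97,Jo94}. The division into Skeleton and PIA parts comes from \cite{BBH12}, and the closure of solutions under meets is van Benthem's intersection property of PIA conditions \cite{vB05}. Meets of admissible pre-fixed points are used to interpret fixed point operators, for instance in \cite{BH12}. A directed set of admissible solutions also appears in the usual proof that operators extend to complete operators (cf.\ \cite{GH01} and Lemma \ref{lem:joins}). Our contribution is to use such sets, along the dependency order, in place of minimal valuations.

\paragraph{Structure of the paper.}
Section \ref{sec:prelim} fixes the setting and proves the two standard lemmas we need. Section \ref{sec:inductive} recalls inductive inequalities and splits their PIA parts into clauses. Section \ref{sec:solutions} contains the induction described above, and Section \ref{sec:canonicity} derives the main theorem. Section \ref{sec:conclusions} compares the proof with that of \cite{CP20}.

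\section{Preliminaries}\label{sec:prelim}

\subsection{Language and lattice expansions}

All lattices are bounded. For a lattice $X$, we write $X^1$ for $X$ and $X^\partial$ for its order dual. An \emph{order-type} is a tuple $\eps\in\{1,\partial\}^n$, and $X^\eps:=X^{\eps_1}\times\dots\times X^{\eps_n}$.

Fix disjoint sets $\mathcal F$ and $\mathcal G$ of connectives, each connective $h$ having a finite arity and an order-type $\eps_h$ of that length. The terms of $\mathcal L_{\mathrm{LE}}$ are built from variables, $\bot$ and $\top$ by means of $\wedge$, $\vee$ and these connectives. Nullary connectives count as constants.

\begin{defi}\label{def:LE}
A \emph{lattice expansion} (LE) $\bba$ is a lattice $L$ equipped with
\begin{enumerate}
\item for each $f\in\mathcal F$, a map $f:L^{\eps_f}\to L$ preserving binary joins in each coordinate;
\item for each $g\in\mathcal G$, a map $g:L^{\eps_g}\to L$ preserving binary meets in each coordinate.
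\end{enumerate}
\end{defi}

In \cite{CP20}, each connective is moreover either normal (it also preserves the empty join or meet in each coordinate) or regular (in which case it is unary). We shall not need this restriction.

\subsection{Constructive canonical extensions}

\begin{defi}
Let $X$ be a bounded sublattice of a complete lattice $X^\delta$. Meets of subsets of $X$ are called \emph{closed}, and joins of subsets of $X$ are called \emph{open}. The lattice $X^\delta$ is a \emph{canonical extension} of $X$ if the following hold.
\begin{enumerate}
\item \emph{Denseness}: each element is the join of the closed elements below it, and the meet of the open elements above it.
\item \emph{Compactness}: whenever $P,Q\subseteq X$ and $\bigwedge P\leq\bigvee Q$, there are finite $P'\subseteq P$ and $Q'\subseteq Q$ with $\bigwedge P'\leq\bigvee Q'$.
\end{enumerate}
\end{defi}

Every lattice has a canonical extension, unique up to isomorphism, which is constructed from filters and ideals without choice \cite[Propositions 2.6 and 2.7]{GH01}. It follows from the definition that $(X^\partial)^\delta=(X^\delta)^\partial$, with closed and open elements interchanged, and that $(X\times Y)^\delta=X^\delta\times Y^\delta$, with closed and open elements given coordinatewise.

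Directed sets are nonempty by convention. We use compactness in the following form, and in its dual: \emph{if $k$ is closed, $D\subseteq X$ is up-directed and $k\leq\bigvee D$, then $k\leq d$ for some $d\in D$.}

A monotone map $h:X\to Y$ has two monotone extensions $h^\sigma,h^\pi:X^\delta\to Y^\delta$. With $a$ ranging over $X$, $k$ over closed elements and $o$ over open elements, they are given by
\begin{align*}
h^\sigma(k)&=\bigwedge\{h(a)\mid k\leq a\}, & h^\sigma(u)&=\bigvee\{h^\sigma(k)\mid k\leq u\},\\
h^\pi(o)&=\bigvee\{h(a)\mid a\leq o\}, & h^\pi(u)&=\bigwedge\{h^\pi(o)\mid u\leq o\}.
\end{align*}
Dualizing both $X$ and $Y$ interchanges the two extensions. The canonical extension $\bba^\delta$ of an LE $\bba$ is $L^\delta$, equipped with $f^\sigma$ for $f\in\mathcal F$ and $g^\pi$ for $g\in\mathcal G$. It contains $\bba$ as a subalgebra. An inequality $s\leq t$ is \emph{constructively canonical} if, without appeal to choice, $\bba\models s\leq t$ implies $\bba^\delta\models s\leq t$ for every LE $\bba$.

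\subsection{Two standard lemmas}

The first lemma is essentially \cite[Lemma 4.6]{GH01}, and the second is an algebraic form of Esakia's lemma.

\begin{lem}\label{lem:joins}
If a monotone map $h:X\times Y\to Z$ preserves binary joins in its first coordinate, then $h^\sigma$ preserves all nonempty joins in that coordinate. Dually for meets and $h^\pi$.
\end{lem}

\begin{proof}
Let $U\subseteq X^\delta$ be nonempty, let $y\in Y^\delta$, and let $o$ be an open element above $h^\sigma(u,y)$ for all $u\in U$. By denseness and the definition of $h^\sigma$, it suffices to show that $h^\sigma(k,l)\leq o$ for all closed $k\leq\bigvee U$ and $l\leq y$. Put
\[
I:=\{a\in X\mid h(a,b)\leq o\text{ for some }b\in Y\text{ with }l\leq b\}.
\]
This set is closed under binary joins, since $h(a\vee a',b\wedge b')\leq h(a,b)\vee h(a',b')$. If $k'$ is closed and $k'\leq u\in U$, then $h^\sigma(k',l)\leq o$, so by compactness $k'$ lies below a member of $I$. Thus $I$ is nonempty (take $k'=\bot$) and $k\leq\bigvee U\leq\bigvee I$. By compactness, $k\leq a$ for some $a\in I$, whence $h^\sigma(k,l)\leq o$.
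\end{proof}

Call a monotone map $H:X^\delta\to Y^\delta$ an \emph{Esakia map} if $H[X]\subseteq Y$ and $H(\bigvee D)=\bigvee H[D]$ for every up-directed $D\subseteq X$.

\begin{lem}\label{lem:esakia}
Projections, constant maps with value in $Y$, binary join, binary meet, and the extensions $h^\sigma$ and $h^\pi$ of any monotone map $h$ are Esakia maps. Tuples and composites of Esakia maps are Esakia maps.
\end{lem}

\begin{proof}
Let $o=\bigvee D$. Only the inequality $H(o)\leq\bigvee H[D]$ needs proof, and it is clear for projections, constants, join and tuples. For composites, note that $H[D]$ is again an up-directed subset of $Y$. The element $h^\sigma(o)$ is the join of the $h^\sigma(k)$ with $k\leq o$ closed, and $h^\pi(o)$ is the join of the $h(a)$ with $a\leq o$ in $X$; each such $k$ or $a$ lies below a member of $D$, by compactness. Finally, if $o=(o_1,o_2)$ and $k\leq o_1\wedge o_2$ is closed, then $(k,k)$ lies below some $(d_1,d_2)\in D$, so $k\leq d_1\wedge d_2$. By denseness, this settles the case of meet.
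\end{proof}

\section{Inductive inequalities}\label{sec:inductive}

In this section we recall the definition of inductive inequalities from \cite[Section 3]{CP20}, and extract from it the one syntactic fact we need.

\subsection{Signed generation trees}

A \emph{signed term} $+s$ or $-s$ is the generation tree of $s$ with the indicated sign at the root, which we picture at the top. A child has the sign of its parent, except that the sign changes at the $j$th child of a connective $h$ with $\eps_h(j)=\partial$. Table \ref{table} assigns each inner node to exactly one class. Given an order-type $\eps$ on the variables $p_1,\dots,p_n$, the \emph{critical} leaves are the leaves $+p_i$ with $\eps_i=1$ and the leaves $-p_i$ with $\eps_i=\partial$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|ll|}
\hline
\multicolumn{2}{|c|}{Skeleton} & \multicolumn{2}{c|}{PIA}\\
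\hline
join nodes & $+\vee$, $-\wedge$ & meet nodes & $+\wedge$, $-\vee$\\
additive nodes & $+f$, $-g$ & multiplicative nodes & $+g$, $-f$\\
\hline
\end{tabular}
\caption{Classification of inner nodes, where $f\in\mathcal F$ and $g\in\mathcal G$.}\label{table}
\end{table}

\begin{defi}[Inductive inequalities]\label{def:inductive}
An inequality $s\leq t$ is \emph{inductive} if there are an order-type $\eps$ and a strict partial order $\Omega$ on its variables such that, on every branch of $+s$ or $-t$ ending in a critical leaf $\pm p_i$,
\begin{enumerate}
\item no Skeleton node lies below a PIA node;
\item at each multiplicative node, the arguments off the branch have no critical leaves, and each variable $p_k$ occurring in them satisfies $p_k\mathrel{\Omega}p_i$.
\end{enumerate}
\end{defi}

In the terminology of \cite{CP20}, item 1 says that the branch is good. Item 2 is the condition on SRR nodes, which are the multiplicative nodes of arity at least two; it is vacuous for unary ones.

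From now on, fix an LE $\bba$ on a lattice $L$, and an inductive inequality $s\leq t$ with witnesses $\eps$ and $\Omega$. List its variables as $p_1,\dots,p_{n-1}$, in such a way that $p_k\mathrel{\Omega}p_i$ implies $k<i$. To save a case distinction, add a last variable $p_n$, with $\eps_n=1$, which does not occur in $s\leq t$. Put
\[
L_i:=L^{\eps_i},\qquad X_i:=L_1\times\dots\times L_i,
\]
where $X_0$ is the one-element lattice. An \emph{assignment} is an element of $X_n^\delta$, and it is \emph{admissible} if it belongs to $X_n$.

\subsection{Signs as orders}\label{ssec:signs}

\emph{We regard a term signed $+$ as taking its values in $L^\delta$, and a term signed $-$ as taking the same values in $(L^\partial)^\delta$.} The order, joins, meets and closed elements associated with a signed term are those of this lattice. For instance, a condition $c\leq(-r)(v)$ with $c$ closed means that $r(v)\leq c$ in $L^\delta$, with $c$ open in $L^\delta$.

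Each inner node then denotes a monotone map, from the product of the lattices of its children to its own lattice. A join node denotes binary join and a meet node denotes binary meet. An additive node denotes $h^\sigma$ for a map $h$ preserving binary joins in each coordinate, and a multiplicative node denotes $h^\pi$ for a map $h$ preserving binary meets in each coordinate. For positive nodes this is the definition of $\bba^\delta$, and for negative nodes it follows by dualizing domain and codomain. By Lemmas \ref{lem:joins} and \ref{lem:esakia}, we obtain:
\begin{enumerate}
\item[(N1)] Skeleton nodes preserve nonempty joins in each coordinate;
\item[(N2)] PIA nodes preserve nonempty meets in each coordinate;
\item[(N3)] all inner nodes denote Esakia maps.
\end{enumerate}

\subsection{Blocks and clauses}

\begin{defi}
A \emph{block} is a signed subterm $\tau$ of $+s$ or $-t$ such that no Skeleton node of $\tau$ has a critical leaf below it. A \emph{clause with head $p_i$} is a signed term $\alpha$ in the variables $p_1,\dots,p_i$ such that
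\begin{enumerate}
\item all occurrences of $p_i$, if any, are critical, and no other leaf is critical;
\item as a function of $p_i\in L_i^\delta$, with the other variables fixed, $\alpha$ preserves binary meets.
\end{enumerate}
\end{defi}

In a clause $\alpha$ with head $p_i$, a leaf $p_k$ with $k<i$ takes values in $(L_k^\partial)^\delta$, and a leaf $p_i$ takes values in $L_i^\delta$. So every leaf is a constant or a projection from $(X_{i-1}^\partial\times L_i)^\delta$, and by (N3) and Lemma \ref{lem:esakia},
\begin{equation}\label{eq:clause}
\alpha\text{ is an Esakia map on }(X_{i-1}^\partial\times L_i)^\delta.
\end{equation}
In particular, $\alpha(x,y)$ is antitone in $x\in X_{i-1}^\delta$ and monotone in $y\in L_i^\delta$.

\begin{lem}\label{lem:blocks}
As a function of the assignment, every block $\tau$ is a finite nonempty meet of clauses. The head of each of them is either $p_n$ or a variable with a critical occurrence in $\tau$.
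\end{lem}

\begin{proof}
By induction on $\tau$, noting that subterms of blocks are blocks. If $\tau$ has no critical leaves, it is a clause with head $p_n$. A critical leaf is a clause whose head is its variable. If the root is a meet node, apply the induction hypothesis to its two arguments.

In the remaining case, $\tau=H(\overline\gamma,\beta)$ up to the order of the arguments, where $H$ is multiplicative and $\beta$ has a critical leaf. Write $\beta=\bigwedge_j\alpha_j$ by the induction hypothesis. By (N2), $\tau=\bigwedge_jH(\overline\gamma,\alpha_j)$. By Definition \ref{def:inductive}(2) and the choice of $p_n$, the terms $\overline\gamma$ have no critical leaves, and their variables precede the head of every $\alpha_j$. Hence, by (N2) again, $H(\overline\gamma,\alpha_j)$ is a clause with the same head as $\alpha_j$.
\end{proof}

\section{Admissible solutions}\label{sec:solutions}

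This section contains the core of the proof. A \emph{constraint} is a condition $c\leq\alpha$ on assignments, where $\alpha$ is a clause with a specified head, and $c$ is a closed element of the lattice in which $\alpha$ takes its values.

\begin{prop}\label{prop:solutions}
If a finite set of constraints is satisfied by some assignment, then it is satisfied by an admissible assignment.
\end{prop}

\begin{proof}
Let $v=(v_1,\dots,v_n)$ satisfy the constraints. Let $D_i$ be the set of all tuples in $X_i$ which satisfy the constraints with heads among $p_1,\dots,p_i$.

Each $D_i$ is closed under binary meets. Indeed, if $(a,b)$ and $(a',b')$ satisfy $c\leq\alpha$, where $b,b'$ are the values of the head and $a,a'$ those of the earlier variables, then
\[
\alpha(a\wedge a',b\wedge b')=\alpha(a\wedge a',b)\wedge\alpha(a\wedge a',b')\geq\alpha(a,b)\wedge\alpha(a',b')\geq c.
\]
We show by induction on $i$ that
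\[
D_i\text{ is nonempty}\qquad\text{and}\qquad\bigwedge D_i\leq(v_1,\dots,v_i)\ \text{ in }X_i^\delta.
\]
The case $i=n$ gives the proposition, and the case $i=0$ is trivial.

Assume the claim for $i-1$, and put $m:=\bigwedge D_{i-1}$. Take any $d\in D_{i-1}$ and any open $o\geq v_i$ in $L_i^\delta$. Since $D_{i-1}$ is down-directed,
\[
E:=D_{i-1}\times\{b\in L_i\mid b\leq o\}
\]
is an up-directed subset of $X_{i-1}^\partial\times L_i$, with join $(m,o)$. For each constraint $c\leq\alpha$ with head $p_i$, the induction hypothesis and \eqref{eq:clause} give
\[
c\leq\alpha(v_1,\dots,v_i)\leq\alpha(m,o)=\bigvee\alpha[E].
\]
By compactness, $c\leq\alpha(e)$ for some $e\in E$. Let $(a,b)$ be an upper bound in $E$ of these finitely many elements $e$ and of $(d,\bot)$. Then $(a,b)$ satisfies all constraints with head $p_i$, so $(a,b)\in D_i$. Moreover, $a\leq d$ in $X_{i-1}$ and $b\leq o$.

Since some $d$ exists and $o=\top$ is allowed, $D_i$ is nonempty. We have also shown that $\bigwedge D_i\leq(d,o)$ in $X_i^\delta$ for all $d$ and $o$ as above. Taking the meet over all of them, denseness yields $\bigwedge D_i\leq(m,v_i)\leq(v_1,\dots,v_i)$.
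\end{proof}

\section{Constructive canonicity}\label{sec:canonicity}

It remains to pass through the Skeleton.

\begin{thm}[Main]\label{thm:main}
Every inductive $\mathcal L_{\mathrm{LE}}$-inequality is constructively canonical.
\end{thm}

\begin{proof}
Let $s\leq t$ and $\bba$ be as fixed above, suppose that $\bba\models s\leq t$, and let $v$ be any assignment. Descend from the roots of $+s$ and $-t$, stopping on each branch at the first PIA node or leaf. By Definition \ref{def:inductive}(1), the subterms reached are blocks. Thus
\[
+s=S(\tau_1,\dots,\tau_\ell),\qquad -t=T(\tau_{\ell+1},\dots,\tau_r),
\]
where the $\tau_j$ are blocks, and $S$ and $T$ are composed of Skeleton nodes and use each argument exactly once. By (N1), $S$ and $T$ preserve nonempty joins in each coordinate. Each $\tau_j(v)$ is the join of the closed elements $c_j\leq\tau_j(v)$, among which is the least element of its lattice. Since joins in $(L^\partial)^\delta$ are meets in $L^\delta$, we have in $L^\delta$
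\begin{equation}\label{eq:skeleton}
s(v)=\bigvee S(c_1,\dots,c_\ell),\qquad t(v)=\bigwedge T(c_{\ell+1},\dots,c_r),
\end{equation}
where the $c_j$ range over these closed elements.

Fix such $c_1,\dots,c_r$. By Lemma \ref{lem:blocks}, the conditions $c_j\leq\tau_j$ for $1\leq j\leq r$ amount to a finite set of constraints. They hold at $v$, so by Proposition \ref{prop:solutions} they hold at an admissible assignment $a$. The monotonicity of $S$ and $T$ and the validity of $s\leq t$ in $\bba$ now give, in $L^\delta$,
\[
S(c_1,\dots,c_\ell)\leq s(a)\leq t(a)\leq T(c_{\ell+1},\dots,c_r).
\]
By \eqref{eq:skeleton}, $s(v)\leq t(v)$.
\end{proof}

\begin{rem}
The sets $I$, $D_i$ and $E$ are explicitly defined, and only finitely many witnesses are ever selected at once, so no choice principle has been used. There is also no argument by contradiction, and all case distinctions concern finite syntactic data. With `nonempty' read as `inhabited', the proof is therefore intuitionistically valid as well.
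\end{rem}

\begin{exa}
Let ${\rhu}\in\mathcal G$ have order-type $(\partial,1)$. The running example of \cite{CP20} is Frege's inequality
\[
p\rhu(q\rhu r)\leq(p\rhu q)\rhu(p\rhu r),
\]
which is inductive but not Sahlqvist. Order the variables as $r,p,q$, with order-type $(\partial,1,1)$. The blocks reached in the proof above are $-r$, $+p$, $+(p\rhu q)$ and the whole left-hand side. In the order of $L^\delta$, the constraints read
\[
r\leq o,\qquad k_1\leq p,\qquad k_2\leq p\rhu q,\qquad k_3\leq p\rhu(q\rhu r),
\]
with $o$ open and the $k_j$ closed. Their heads are $r$, $p$, $q$ and the added variable. The set $D_3$ consists of the triples in $L$ satisfying the first three constraints. If all four have a common solution in $L^\delta$, the last step of the induction finds a triple in $D_3$ satisfying the fourth. For this triple,
\[
k_3\leq p\rhu(q\rhu r)\leq(p\rhu q)\rhu(p\rhu r)\leq k_2\rhu(k_1\rhu o),
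\]
which is the inequality required by \eqref{eq:skeleton}.
\end{exa}

\section{Conclusions and further directions}\label{sec:conclusions}

\paragraph{Comparison with the proof via ALBA.}
Three elementary parts of \cite{CP20} have counterparts here: the distribution of the Skeleton over joins, the splitting of meets, and Esakia's lemma for the original connectives. The normalizations and expanded languages of \cite[Section 2]{CP20} are not needed, and neither are the specification, correctness and success of ALBA \cite[Sections 4--6]{CP20}. The saving goes beyond the removal of the algorithm. Since no minimal valuation is constructed, we never have to show that one is closed, or that it depends continuously on the earlier variables. This removes the invariants of \cite[Section 7]{CP20}, together with the conditional Esakia lemma, the intersection lemma for adjoints and the topological Ackermann lemmas of \cite[Appendix A]{CP20}.

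\paragraph{About the setting.}
Normality was never used. The existence of admissible solutions is inherited from the given solution in $\bba^\delta$, so no connective has to preserve a bound. Accordingly, Theorem \ref{thm:main} covers non-normal connectives of any arity, as allowed by Definition \ref{def:LE}.

\paragraph{Further directions.}
ALBA does more than prove the main theorem. It produces equivalent pure quasi-inequalities, and it establishes the canonicity of every inequality on which it has a safe and pivotal successful run \cite[Theorem 7.1]{CP20}. We have not addressed these results. It would be interesting to know whether the second also has a direct proof in terms of admissible solutions.

\begin{thebibliography}{99}

\bibitem{vB05}
J.~van Benthem.
Minimal predicates, fixed-points, and definability.
\emph{Journal of Symbolic Logic}, 70(3):696--712, 2005.

\bibitem{BBH12}
J.~van Benthem, N.~Bezhanishvili, and I.~Hodkinson.
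Sahlqvist correspondence for modal mu-calculus.
\emph{Studia Logica}, 100:31--60, 2012.

\bibitem{BH12}
N.~Bezhanishvili and I.~Hodkinson.
Sahlqvist theorem for modal fixed point logic.
\emph{Theoretical Computer Science}, 424:1--19, 2012.

\bibitem{CGV06}
W.~Conradie, V.~Goranko, and D.~Vakarelov.
Algorithmic correspondence and completeness in modal logic. I. The core algorithm SQEMA.
\emph{Logical Methods in Computer Science}, 2(1), 2006.

\bibitem{CP12}
W.~Conradie and A.~Palmigiano.
Algorithmic correspondence and canonicity for distributive modal logic.
\emph{Annals of Pure and Applied Logic}, 163(3):338--376, 2012.

\bibitem{CP19}
W.~Conradie and A.~Palmigiano.
Algorithmic correspondence and canonicity for non-distributive logics.
\emph{Annals of Pure and Applied Logic}, 170(9):923--974, 2019.

\bibitem{CP20}
W.~Conradie and A.~Palmigiano.
Constructive canonicity of inductive inequalities.
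\emph{Logical Methods in Computer Science}, 16(3):8:1--8:39, 2020. arXiv:1603.08341.

\bibitem{Es74}
L.~Esakia.
Topological Kripke models.
\emph{Soviet Mathematics Doklady}, 15:147--151, 1974.

\bibitem{GH01}
M.~Gehrke and J.~Harding.
Bounded lattice expansions.
\emph{Journal of Algebra}, 238(1):345--371, 2001.

\bibitem{GM97}
S.~Ghilardi and G.~Meloni.
Constructive canonicity in non-classical logics.
\emph{Annals of Pure and Applied Logic}, 86(1):1--32, 1997.

\bibitem{GV06}
V.~Goranko and D.~Vakarelov.
Elementary canonical formulae: extending Sahlqvist's theorem.
\emph{Annals of Pure and Applied Logic}, 141(1--2):180--217, 2006.

\bibitem{Jo94}
B.~J\'onsson.
On the canonicity of Sahlqvist identities.
\emph{Studia Logica}, 53:473--491, 1994.

\bibitem{PSZ17}
A.~Palmigiano, S.~Sourabh, and Z.~Zhao.
J\'onsson-style canonicity for ALBA-inequalities.
\emph{Journal of Logic and Computation}, 27(3):817--865, 2017.

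\bibitem{SV89}
G.~Sambin and V.~Vaccaro.
A new proof of Sahlqvist's theorem on modal definability and completeness.
\emph{Journal of Symbolic Logic}, 54(3):992--999, 1989.

\bibitem{Su11}
T.~Suzuki.
Canonicity results of substructural and lattice-based logics.
\emph{The Review of Symbolic Logic}, 4(1):1--42, 2011.

\end{thebibliography}

\end{document}
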